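\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Sch}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Separable Quotient Problem for Banach Groups]{The Separable Quotient Problem for Banach Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Banach--Mazur separable quotient problem was recently shown to be independent of ZFC. A Banach space has many more quotients as a topological group than as a vector space, and Leiderman, Morris and Tkachenko asked whether, in infinite dimension, one of them is always homeomorphic to $\R^\omega$. Assuming that there is a non-meagre set of reals of cardinality $\aleph_1$, as there is under the continuum hypothesis, we construct a non-separable Banach space all of whose separable quotient groups are locally compact. These quotients are exactly the groups $\R^n\times\T^m$ with $n<\omega$ and $m\le\omega$, which every infinite-dimensional Banach space has. It follows that the group problem is independent of ZFC, relative to a measurable cardinal.
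\end{abstract}

\maketitle

\section{Introduction}

\noindent
Every infinite-dimensional Banach space has an infinite-dimensional separable subspace. The corresponding question for quotients is attributed to Banach and Mazur.

\begin{problem}\label{P:lin} \textbf{Separable Quotient Problem for Banach Spaces.}
Must an infinite-dimensional Banach space $X$ have a closed linear subspace $H$ such that $X/H$ is separable and infinite-dimensional?
\end{problem}

Saxon and S\'anchez Ruiz \cite{SSR} gave a positive answer for spaces of density less than the bounding number $\mathfrak b$. The general case was settled in September 2026; see also the account by Argyros \cite{Arg}.

\begin{thm}\label{T:OA}\cite{OA}
The answer to Problem~\ref{P:lin} is positive if $\mathfrak c$ is real-valued measurable, and negative under the continuum hypothesis.
\end{thm}

Leiderman, Morris and Tkachenko \cite{LMT} initiated the study of separable quotients of topological groups. Several of their questions on locally compact, precompact and reflexive groups are treated in \cite{Peng,XY}. Every infinite-dimensional separable Banach space is homeomorphic to $\R^\omega$ \cite{BP}, and this led them to the following weakening of Problem~\ref{P:lin} (Problem~1.27 in the arXiv version of \cite{LMT}).

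\begin{problem}\label{P:grp} \textbf{Separable Quotient Problem for Banach Topological Groups.}
Must an infinite-dimensional Banach space $X$ have a closed additive subgroup $H$ such that $X/H$ is homeomorphic to $\R^\omega$?
\end{problem}

Subgroups do give something that subspaces do not, as Gabriyelyan and Morris showed.

\begin{thm}\label{T:GM}\cite{GM}
Every infinite-dimensional Banach space has $\T^\omega$ as a quotient group.
\end{thm}

Our main result says that, consistently, nothing more can be obtained. Recall that $\nonM$ is the least cardinality of a non-meagre set of reals. It equals $\aleph_1$ under the continuum hypothesis, and also in the Cohen models, where $\mathfrak c$ may be arbitrarily large \cite{BJ}.

\begin{thm}\label{T:main} \textbf{(A Banach Space with Fewest Separable Quotient Groups)}
Assume $\nonM=\aleph_1$. There is a real Banach space $X$ of density $\aleph_1$ whose separable quotient groups are, up to topological isomorphism, exactly the groups $\R^n\times\T^m$ with $n<\omega$ and $m\le\omega$.
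\end{thm}

This strengthens the negative part of Theorem~\ref{T:OA} from linear subspaces to arbitrary closed subgroups, and it weakens the hypothesis. Combined with the positive results above, it settles Problem~\ref{P:grp}.

\begin{corollary}\label{C:ind}
If ZFC with a measurable cardinal is consistent, then Problem~\ref{P:grp} is independent of ZFC. Its restriction to spaces of density $\aleph_1$ is independent of ZFC provided only that ZFC is consistent.
\end{corollary}

The argument of \cite{OA} studies the annihilator of $H$ in $X^*$. This is not available for subgroups, since a quotient group of a Banach space may have no non-trivial continuous characters \cite{Ban}. We work with elements of $H$ throughout. The space is built so that long sums of suitably chosen elements of $H$ remain bounded (Lemma~\ref{L:chain}). If $X/H$ is not locally compact, this yields vectors which resist approximation by $H$ on very many blocks of coordinates (Section~\ref{S:sub}), and then vectors of each prescribed ``type'' at a fixed distance from a ball of $H$ (Section~\ref{S:types}). A category argument then shows that $X/H$ is not separable.

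Several ingredients are borrowed. The passage to the kernel of a perturbed quotient map is from \cite{OA}. The norm combines mixed Tsirelson operations \cite{AD} with the special sequences of \cite{GoMa,Gow}, coded on $\omega_1$ as in \cite{ALT,OA}. We use a variant of the Schreier families of \cite{AA}; for related families on uncountable sets see \cite{AM}. Lemma~\ref{L:james} is a non-linear form of the blocking argument of James \cite{Jam}.

\smallskip
\noindent{\bf Terminology and Basic Facts.}\quad
Quotient groups are Hausdorff, and $\T$ is the circle group. Vectors are real functions on $\omega_1$, the unit vectors are $e_\alpha$, and $c_{00}$ is their span. The operator $P_E$ is multiplication by the indicator $1_E$, and $\{|x|>\delta\}$ stands for $\{\alpha:|x(\alpha)|>\delta\}$. For sets of ordinals, $E<E'$ means that each point of $E$ precedes each point of $E'$. A set \emph{splits} $E$ if it neither contains nor misses $E$. For $p\ge0$ and $j\ge0$ we put
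\[
\kappa(p)=2^{(p+1)^3},\qquad m_j=2^{10j},\qquad k_j=\kappa(2j).
\]

\section{Thin Sets}

\noindent
We need a construction scheme on $\omega_1$. Its existence is a theorem of ZFC.

\begin{thm}\cite{Tod,Vel}
There is a family $\F$ of finite subsets of $\omega_1$, divided into ranks $0,1,2,\dots$, with the following properties. Every finite set lies in a member of $\F$. The members of rank $0$ are the singletons. Two members of equal rank have equal size, and their intersection is an initial segment of both. Each member of rank $k+1$ is a union of distinct members $G,G'$ of rank $k$ with $G\cap G'<G\setminus G'<G'\setminus G$.
\end{thm}

List the ranks in order as $\F_2,\F_3,\dots$, repeating each so often that the common size $c_n$ of the members of $\F_n$ satisfies $c_n\le n$ and $c_{\kappa(p)}\le p+1$. The \emph{level} $\ell(F)$ is the least $n$ with $F\in\F_n$. For $\alpha\in F\in\F_n$ the number $\pos_n(\alpha)=|F\cap\alpha|$ does not depend on $F$. Write $\alpha\le_n\beta$ if $\alpha\le\beta$ and both lie in one member of $\F_n$. For $m\le n$ we have:
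\begin{enumerate}
\item[(F1)] each $G\in\F_m$ lies in a member of $\F_n$, and $G\cap F$ is an initial segment of $G$ for all $F\in\F_n$;
\item[(F2)] if $\pos_n(\beta)=\pos_n(\beta')$, then $\pos_m(\beta)=\pos_m(\beta')$; if moreover $\alpha\le_m\beta$, $\alpha'\le_m\beta'$ and $\pos_m(\alpha)=\pos_m(\alpha')$, then $\pos_n(\alpha)=\pos_n(\alpha')$.
\end{enumerate}
Indeed, iterating the decomposition writes any $F\in\F$ of level at least $m$ as a union of members of $\F_m$. If $G\in\F_m$ lies in $F$, then $G$ equals any of these members that contains $\max G$. This gives (F1). It also shows that increasing bijections between members of $\F_n$ preserve $\F_m$, which gives (F2).

A \emph{window} is a difference $W=F'\setminus F$, where $F\subsetneq F'$ are specified members of $\F$. It \emph{starts} at $F$, \emph{ends} at $F'$, and has level $\ell(W)=\ell(F')$. Windows are \emph{successive} if the end of each is contained in the start of the next, and lie \emph{beyond} $F$ if their starts contain $F$. \emph{A set of successive windows is identified with the set of its levels.} We fix an ultrafilter $\U$ on $\F$ containing $\{E\in\F:E\supset F\}$ for every $F$.

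Let $\Sch_0$ consist of the subsets of $\{2,3,\dots\}$ with at most one element. Let $\Sch_{k+1}$ consist of $\emptyset$ and the finite sets $S\subset\{2,3,\dots\}$ for which
\[
1_S\le\sum_i\lambda_i1_{T_i}\quad\text{with}\quad T_i\in\Sch_k,\quad\lambda_i\ge0,\quad\sum_i\lambda_i\le\min S .
\]
These families are hereditary and increase with $k$. We shall often use two immediate facts. A union of $q$ members of $\Sch_k$ with all elements at least $q$ is in $\Sch_{k+1}$. If $T_i\in\Sch_k$ and $\sum\lambda_i\le Q$, then the set of $n\ge Q/\delta$ at which $\sum\lambda_i1_{T_i}>\delta$ is in $\Sch_{k+1}$; we call this \emph{averaging}.

\begin{lemma}\label{L:S}
{\rm(a)} If $S\in\Sch_k$, and $T_n\in\Sch_l$ satisfy $T_n\subset[n,\infty)$, then $\bigcup_{n\in S}T_n\in\Sch_{k+l}$.

{\rm(b)} Every infinite subset of $\{2,3,\dots\}$ has an initial segment in $\Sch_{k+1}\setminus\Sch_k$.
\end{lemma}

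\begin{proof}
Part (a) follows by induction on $k$. For (b) we use Pt\'ak's lemma \cite{Ptak}: if $\delta>0$ and each finitely supported probability on an infinite set $M$ gives mass at least $\delta$ to some member of a hereditary family $\mathcal A$ of finite sets, then $\mathcal A$ contains all finite subsets of some infinite set. If $\Sch_{k+1}$ contains all finite subsets of $M$, this applies to $\Sch_k$ with $\delta=1/\min M$. So by induction no $\Sch_k$ contains all finite subsets of an infinite set. The shortest initial segment outside $\Sch_k$ is a union of two members of $\Sch_k$.
\end{proof}

A \emph{ladder} in $K\subset\omega_1$ is a finite family $(\alpha_n)_{n\in S}$ in $K$ such that $\pos_n(\alpha_m)\ne\pos_n(\alpha_n)$ whenever $m<n$ are in $S$. For $k\ge2$, call $K$ \emph{$k$-thin} if $S\in\Sch_k$ for every ladder in $K$ with $\min S\ge k$.

\begin{lemma}\label{L:thin}
\begin{enumerate}
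\item[(a)] If $1_K\le\sum\lambda_i1_{K_i}$, with $K_i$ $k$-thin, $\lambda_i\ge0$ and $\sum\lambda_i\le k$, then $K$ is $(k+1)$-thin.
\item[(b)] If $K$ is a union of at most $n$ $k$-thin sets and $\pos_n(K)\subset\pos_n(K_0)$ for a $k$-thin $K_0$, then $K$ is $(k+2)$-thin.
\item[(c)] A $k$-thin set is finite. Among successive windows of level at least $k$, those which meet it form a set in $\Sch_k$.
\item[(d)] Let $K_E$, $E\in\F$, be $k$-thin, and fix $n$. For each $\alpha$ outside a finite set, $\U$-almost every $K_E$ contains no $\beta$ with $\alpha\le_n\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), take a ladder in $K$ with $\min S\ge k+2$. By (F2) the part indexed by $S\cap[2,n]$ can be moved into $K_0$, so this index set is in $\Sch_k$. The rest of $S$ is in $\Sch_{k+1}$.

Given distinct $\alpha_1,\alpha_2,\dots$, there are arbitrarily large $n_1<n_2<\cdots$ such that $\alpha_1,\dots,\alpha_r$ lie in one member of $\F_{n_r}$. These give ladders, so thin sets are finite by Lemma~\ref{L:S}(b). Points chosen from successive windows form a ladder indexed by their levels. This proves (c).

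If (d) fails, take distinct exceptional $\alpha_1,\alpha_2,\dots$ with the same $\pos_n$, and $n_r\ge\max(n,k)$ as above. For each $q$, some $K_E$ contains $\beta_1,\dots,\beta_q$ with $\alpha_r\le_n\beta_r$. By (F2) they form a ladder indexed by $n_1,\dots,n_q$. This contradicts Lemma~\ref{L:S}(b).
\end{proof}

Let $U$ be the set of $x\in c_{00}$ such that $\|x\|_\infty\le1$ and $\{|x|>2^{-p}\}$ is $\kappa(p)$-thin for every $p\ge0$. If $x\in U$ and $|y|\le|x|$, then $y\in U$. If $x=\sum\lambda_ix_i$ is a convex combination of elements of $U$ and $|x(\alpha)|>2^{-p}$, then the $x_i$ with $|x_i(\alpha)|>2^{-p-1}$ have total weight above $2^{-p-1}$. So Lemma~\ref{L:thin}(a) gives, for $x\in\conv U$,
\begin{equation}\label{E:thin}
\{|x|>2^{-p}\}\text{ is $\kappa(p+2)$-thin for every }p\ge0 .
\end{equation}

\section{The Banach Space}

\noindent
Let $\V$ be the family of sets $G\cap I$, where $G\in\F$ and $I$ is an interval of $\omega_1$. By (F1) it is closed under intersections. Vectors $y_1,\dots,y_q$ are \emph{separated by} integers $2\le n_0<\dots<n_q$ if their supports are disjoint, $|\supp y_r|\le n_r$, and
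\[
|y_s|\le1/n_{r-1}\text{ on }G\quad\text{whenever }s>r\text{ and }G\in\F_{n_{r-1}}\text{ meets }\supp y_r .
\]

A \emph{history} is a finite sequence $(x_r,G_r,i_r)_{r\le q}$, where the $G_r\in\F$ and the positive integers $i_r$ strictly increase, and $x_r$ is a rational vector supported in $G_r$. Two histories are isomorphic if the increasing bijection between their last sets carries one to the other. Assign to the countably many isomorphism classes distinct even \emph{codes}, exceeding $i_q$ and $|G_q|$.

The following notions depend monotonically on a set $B\subset c_{00}$.
\begin{itemize}
\item For $j\ge1$, $D_j$ consists of the vectors $m_j^{-1}(y_1+\dots+y_q)$ which lie in $2^{-j}U$, where the $y_r\in B$ are separated by a set $\{n_0,\dots,n_q\}\in\Sch_{k_j}$.
\item A \emph{special sequence} is a finite or infinite sequence $(x_r,G_r,i_r)$ whose finite initial parts are histories, with $x_r\in D_{i_r}$, $i_1$ odd, and $i_{r+1}$ the code of the first $r$ terms. We call $i_r$ the \emph{type} of $x_r$.
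\item A \emph{segment} has a \emph{carrier} $V\in\V$ and finitely many \emph{pieces} of different types. The pieces are either the vectors $P_Vx_r$ for some consecutive terms of a specified special sequence, or a single vector of $D_i$ supported in $V$, which is given type $i$.
\item A \emph{combination} is a finite formal sum $\m=\sum\lambda_qs_q$ of segments. Its \emph{value} $z(\m)$ results from replacing each segment by the sum of its pieces. Its \emph{mass} is $\sum|\lambda_q|$. Its \emph{weight at $i$} is the sum of the $|\lambda_q|$ for which $s_q$ has a piece of type $i$. Its \emph{load} is the maximum, over $i$ and $\alpha$, of the part of this sum coming from carriers containing $\alpha$.
\item $\Delta_n$ consists of the sums $\sum_{r\le n}P_{I_r}z_r$, with $z_r\in B$ and disjoint intervals $I_r$.
\end{itemize}

From now on $B$ is the least convex symmetric subset of $c_{00}$ such that:
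\begin{enumerate}
\item[(B1)] $e_\alpha\in B$ for all $\alpha$;
\item[(B2)] $z(\m)\in B$ if all weights of $\m$ are at most $1$ and its mass is at most its least type;
\item[(B3)] $x/8\in B$ if $x\in\Delta_n$ and $\|x\|_\infty\le2^{-n}$.
\end{enumerate}
Thus $B$ is the convex hull of these vectors and their negatives. It contains every $D_j$ and the value of every segment.

\begin{lemma}\label{L:B}
We have $B\subset\conv U$, and $P_VB\subset B$ and $P_VD_j\subset D_j$ for $V\in\V$. Vectors of $D_j$ are bounded by $1/m_j$, and the rational ones are $\|\cdot\|_1$-dense in $D_j$.
\end{lemma}

\begin{proof}
The rules preserve $\conv U$. In (B2) the part of type $i$ lies in $2^{-i}\conv U$. In (B3) the set $\{|x|>2^{-p}\}$ is empty for $p\le n$, and is $\kappa(p+3)$-thin for $p>n$ by \eqref{E:thin} and Lemma~\ref{L:thin}(a); so $x/8\in U$. All the definitions are stable under $P_V$, so the second assertion follows by minimality of $B$. Finally, $B$ contains the unit ball of $\|\cdot\|_1$. Hence each $y_r$ may be replaced by a rational vector $y_r'\in B$ near $(1-\delta)y_r$ with $|y_r'|\le|y_r|$.
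\end{proof}

Let $\|\cdot\|$ be the gauge of $B$, so $\|\cdot\|_\infty\le\|\cdot\|\le\|\cdot\|_1$. Let $Z$ be the Banach space of vectors with $\|x\|=\sup_{F\in\F}\|P_Fx\|<\infty$, and $Z_0$ the closure of $c_{00}$ in $Z$. The norm is lower semicontinuous for pointwise convergence, and $\|P_W\|\le2$ for windows $W$. Property \eqref{E:thin} holds whenever $\|x\|\le1$. In particular $Z\subset c_0(\omega_1)$.

\begin{lemma}\label{L:load}
Let $\m$ have mass at most an integer $Q$ and load at most $L$, and let its carriers be intervals of a set $F\in\F$. Then $F$ has a partition into at most $2Q+1$ intervals $I$ such that, for each $I$, the segments whose carriers meet $I$ have all weights at most $L+1$. If all types exceed $2Q$, then $\|z(\m)\|\le8(L+1)$.
\end{lemma}

\begin{proof}
Charge each gap between consecutive points of $F$ with $|\lambda_q|$ for every carrier beginning or ending there. The total charge is at most $2Q$. Cut $F$ greedily so that the charge inside each interval is at most $1$. A carrier meeting $I$ contains $\min I$ or begins inside $I$, which gives the first assertion. If all types exceed $2Q$, then $z(\m)/(L+1)$ is in $\Delta_{2Q+1}$ by (B2), and is bounded by $2^{-2Q-1}$. Apply (B3).
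\end{proof}

A \emph{supply} assigns to each $F\in\F$ a window starting at $F$ and a vector $v_F\in B$ supported in it.

\begin{lemma}\label{L:supply}
{\rm(a)} From a supply one can select, beyond any given set, successive windows $W_1,W_2,\dots$ whose vectors $v_r$ satisfy $m_j^{-1}\sum_{r\in A}v_r\in D_j$ whenever $j\ge1$ and $\{W_r:r\in A\}\in\Sch_{k_j-1}$.

{\rm(b)} Suppose that at most $\kappa(p)$ supplies have all their vectors bounded by $2^{-p}$. Then one can select successive windows, one from each and beyond any given set, whose vectors have sum in $m_1B$.
\end{lemma}

\begin{proof}
Put $n_0=2$ in (a), $n_0=\kappa(p)+1$ in (b), and $n_r=\ell(W_r)$. Choose the start $F$ of $W_r$ recursively. It is to have level above $n_0$ and contain the earlier ends. It is also to contain the exceptional sets of Lemma~\ref{L:thin}(d) for $n=n_{r-1}$ and the sets $\{|v_E|>1/n_{r-1}\}$ of each supply. Finally we require
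\[
|v_r(\beta)|\le1/n_{s-1}\quad\text{if }s<r,\ \alpha\in W_s\text{ and }\alpha\le_{n_{s-1}}\beta .
\]
These conditions hold for $\U$-almost all $F$. If a member of $\F_{n_{s-1}}$ contains $\alpha\in W_s$ and $\beta\in W_r$, where $s<r$, then $\alpha<\beta$ by (F1). So every finite subsequence of $(v_r)$ is separated by $n_0$ and its own levels.

In (b) the separating set is in $\Sch_1$. The sum lies in $8U$, exactly as for (B3) in Lemma~\ref{L:B}. So it lies in $m_1D_1$.

In (a), require also that $\pos_{n_{r-1}}\{|v_r|>2^{-p}\}$ takes its $\U$-almost sure value for all $p\le n_{r-1}$. Relabel $A$ as $\{1,\dots,q\}$; then $\{n_0,\dots,n_q\}\in\Sch_{k_j}$. Fix $p$, and put $k=\kappa(p+2)$ and $K_r=\{|v_r|>2^{-p}\}$. Let $(\alpha_n)_{n\in S}$ be a ladder in $\bigcup K_r$ with $\min S\ge k$. Then $S$ is covered by the sets
\[
S_r=\{n>n_{r-1}:\alpha_n\in K_r\},\qquad
S_r'=\Big\{n\in(n_{r-1},n_r]:\alpha_n\in\bigcup_{s>r}K_s\Big\}.
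\]
Clearly $S_r\in\Sch_k$. If $S_r'\ne\emptyset$, then $n_r\ge p$, so all $K_s$ with $s>r$ have the same image under $\pos_{n_r}$. This part of the ladder can therefore be moved into $K_{r+1}$, and $S_r'\in\Sch_k$. By Lemma~\ref{L:S}(a), $\bigcup K_r$ is $(k+k_j+1)$-thin. As $k+k_j+1\le\kappa(p+9j)$, we get $2^{-9j}\sum v_r\in U$, as required.
\end{proof}

\begin{lemma}\label{L:step}
Let $x\in D_i$, with separating integers $n_0<\dots<n_q$; put $n_{-1}=0$ and $n_{q+1}=\infty$. Given successive windows, there are $w_0,\dots,w_{q+1}\in B$ such that, apart from a set of windows in $\Sch_{k_i+1}$,
\[
x=3w_r/m_i\text{ on }W\quad\text{whenever }n_{r-1}<\ell(W)\le n_r .
\]
Consequently, if $x\in\conv D_i$ and all levels are at least $m_i$, then $\|P_Wx\|\le8/m_i$ apart from a set of windows in $\Sch_{k_i+2}$.
\end{lemma}

\begin{proof}
Write $m_ix=\sum y_r$ and put $y_0=0$. At most $n_r$ windows of level above $n_r$ meet $\supp y_r$. Discard these for all $r$; they form a set in $\Sch_{k_i+1}$. Put $w_{q+1}=0$. For $r\le q$, the remaining windows with level in $(n_{r-1},n_r]$ lie in one $G\in\F_{n_r}$, and the vectors preceding $y_r$ vanish on them. Let $y_s$ be the first later vector whose support meets $G$, if any. The vectors after $y_s$ are disjointly supported and bounded by $1/n_r$ on $G$, so their sum restricted to $G$ is in $B$. This gives $w_r$. The last assertion follows by averaging with $\delta=1/m_i$.
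\end{proof}

Now assume $\nonM=\aleph_1$. Let $C$ be the closed unbounded set of limit ordinals $\delta<\omega_1$ such that each finite subset of $\delta$ lies in a member of $\F$ contained in $\delta$. For $\delta\in C$, let $N_\delta$ be the space of infinite special sequences with all $G_r\subset\delta$. It is the branch space of a countable tree. Since $0\in D_j$, it is a perfect Polish space in which the sequences with $\bigcup G_r=\delta$ are comeagre. Choose $\aleph_1$ such sequences, forming a set which is non-meagre in every non-empty open subset of $N_\delta$.

Enumerate, without repetition, all the chosen sequences for all $\delta$ by the ordinals $\alpha<\omega_1$. Let $i(\alpha)$ be the first type of the $\alpha$th sequence and $b_\alpha=\sum_rx_r$ its sum. Then $\|b_\alpha\|\le1$ and $\|b_\alpha\|_\infty<2/m_{i(\alpha)}$.

Two special sequences which share a type share all earlier types. If two chosen sequences share all their types, the isomorphisms of their histories cohere to an order isomorphism between ordinals, so the sequences coincide. Hence finitely many chosen sequences have tails with disjoint sets of arbitrarily large types. By (B2) there is therefore an operator
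\[
S\colon c_0(\omega_1)\to Z/Z_0,\qquad Se_\alpha=b_\alpha+Z_0,\qquad\|S\|\le1 .
\]
Put $\Lambda x=(x+Z_0)-\frac12Sx$ for $x\in Z$, and define $X=\ker\Lambda$.

\begin{prop}\label{P:X}
The Banach space $X$ has density $\aleph_1$. Moreover:
\begin{enumerate}
\item[(a)] if $x\in X$, then $\|x-P_Fx\|\le\|x\|_\infty+1$ for all sufficiently large $F\in\F$;
\item[(b)] for each $\alpha$ there is $\bar b_\alpha\in X$ with $\|\bar b_\alpha-2e_\alpha-b_\alpha\|\le2/m_{i(\alpha)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because $\dist(x,Z_0)\le\|x\|_\infty/2$. Given $z\in Z$, choose almost norm-preserving lifts $u_0$ of $\Lambda z$ and $u_{n+1}$ of $\frac12Su_n$ to $Z$. Then $\Lambda(\sum u_n)=\Lambda z$, whence $\dist(z,X)\le2\|\Lambda z\|$. Since $\Lambda(2e_\alpha+b_\alpha)=-\frac12Sb_\alpha$, we get (b). The $\bar b_\alpha$ are at mutual distance at least $1$, and $X$ lies in the closed span of the $e_\alpha$ and $b_\alpha$.
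\end{proof}

\section{Subgroups with Non-Locally Compact Quotient}\label{S:sub}

\noindent
In this section and the next, $H$ is a closed subgroup of $X$ such that $X/H$ is not locally compact. As $X/H$ is complete, the image of the unit ball is not totally bounded. Replacing $H$ by a scalar multiple, we may assume that there are $A\ge1$ and $f_1,f_2,\dots\in X$ with
\begin{equation}\label{E:sep}
\|f_n\|<A,\qquad\dist(f_n-f_{n'},H)>100m_1\quad(n\ne n').
\end{equation}

A \emph{$p$-profile} is a sequence $\sigma=(\sigma_0,\dots,\sigma_p)$ in which each $\sigma_r$ is the image under $\pos_{\kappa(p)}$ of a $\kappa(r+3)$-thin set. There are at most $2^{(p+1)^2}\le\kappa(p)$ of them. Put
\[
H_\sigma=\big\{h\in H:\|h\|\le1,\ \pos_{\kappa(p)}\{|h|>2^{-r}\}\subset\sigma_r\text{ for all }r\le p\big\}.
\]

\begin{lemma}\label{L:chain}
For all $p$ and $F\in\F$ there are $n$ and a window $W$ starting at $F$ for which the following is impossible: for some $p$-profile $\sigma$ and $T\le\kappa(p)$ there are $h_1,\dots,h_T\in H_\sigma$ and $\lambda_1,\dots,\lambda_T\in[0,1]$, with $\lambda_T=1$, such that
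\[
\|P_W(\lambda_tf_n-h_1-\dots-h_t)\|\le1\qquad(1\le t\le T).
\]
\end{lemma}

\begin{proof}
Suppose such data exist for every $n$ and every window $E\setminus F$. Pass to limits in $E$ along $\U$, pointwise for vectors. We obtain $T_n$, $\sigma^n$, $\lambda^n_t$ and $\xi^n_t\in Z$ such that $\lambda^n_tf_n-\sum_{u\le t}\xi^n_u$, restricted to the complement of $F$, has norm at most $1$. Choose $n\ne n'$ with the same $T$ and $\sigma$, and with the scalars and the restrictions to $F$ of all these vectors very close. Put $f=f_n-f_{n'}$, $\lambda_t=\lambda^n_t$ and $\xi_t=\xi^n_t-\xi^{n'}_t$. Then
\[
\zeta_t=\lambda_tf-\xi_1-\dots-\xi_t\quad\text{satisfies}\quad\|\zeta_t\|\le3 .
\]
Each $\xi_t$ is the pointwise $\U$-limit of elements $g^E_t\in H_\sigma-H_\sigma$. Put $d^E_t=\xi_t-g^E_t$, so $\|d_t^E\|\le4$.

We choose $F_0\subsetneq\dots\subsetneq F_T$ in $\F$ and terms $g_t=g_t^{E_t}$, $d_t=d_t^{E_t}$, in the order $F_0,E_1,F_1,E_2,\dots$. Write
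\[
W_t=F_t\setminus F_{t-1},\qquad s_t=d_1+\dots+d_t,\qquad z_t=\zeta_t+s_t=\lambda_tf-g_1-\dots-g_t\in X .
\]
Put $\ell_{-1}=\ell_0=\kappa(p)+1$, and $\ell_t=\ell(F_t)$ and $\delta_t=1/(T\ell_{t-2})$ for $t\ge1$. Take $\ell(F_0)>\ell_0$, with all $|\xi_t|\le2^{-p}$ off $F_0$. For $1\le t\le T$ arrange that:
\begin{enumerate}
\item[(i)] $F_{t-1}$ contains the exceptional sets of Lemma~\ref{L:thin}(d) for $n=\ell_{t-2}$ and the families $(\{|d^E_u|>\delta_t\})_E$, $u\le T$;
\item[(ii)] $\|P_{F_{t-1}}d_t\|_1\le\delta_1$, and $|d_t(\beta)|\le\delta_u$ if $u<t$, $\alpha\in W_u$ and $\alpha\le_{\ell_{u-2}}\beta$;
\item[(iii)] $|d_u|\le\delta_t$ off $F_t$ for $u\le t$, and $\|z_t-P_{F_t}z_t\|\le\|z_t\|_\infty+1$.
\end{enumerate}
Here (ii) is possible by the earlier instances of (i), and (iii) by Proposition~\ref{P:X}(a).

We have $|d_u|\le\delta_1$ off $W_u$, so $\|s_t\|_\infty\le5$ and $\|z_t\|_\infty\le8$. Hence $\|s_t-P_{F_t}s_t\|\le9+6=15$. Put $y_t=P_{W_t}s_T$. Splitting $s_T$ into $s_{t-1}$, $d_t$ and the rest gives $\|y_t\|\le15+8+1$, so $y_t/32\in B$.

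If $G\in\F_{\ell_{t-2}}$ contains $\alpha\in W_t$ and $\beta\notin F_t$, then $\alpha<\beta$, and (ii) and (iii) give $|s_T(\beta)|\le T\delta_t=1/\ell_{t-2}$. So the vectors $y_t/32$ with $t$ odd are separated by $\ell_{-1},\ell_1,\ell_3,\dots$, and those with $t$ even by $\ell_0,\ell_2,\dots$. Both sets of integers are in $\Sch_1$.

Let $x$ be either of the two sums of these vectors. The set $\{|x|>2^{-r}\}$ is a union of at most $\kappa(p)$ sets which are $\kappa(r+2)$-thin. On $W_t$ we have $|y_t+g_t|\le2^{1-p}$. So for $r\le p$ the image of $\{|x|>2^{-r}\}$ under $\pos_{\kappa(p)}$ lies in $\sigma_r$. By Lemma~\ref{L:thin}(b) for $r\le p$, and (a) for $r>p$, the set $\{|x|>2^{-r}\}$ is $\kappa(r+4)$-thin. Thus $x\in16U$ and $x/m_1\in D_1$. Consequently
\[
\dist(f,H)\le\|z_T\|\le3+\|P_{F_0}s_T\|+\Big\|\sum y_t\Big\|+15\le19+64m_1,
\]
contrary to \eqref{E:sep}.
\end{proof}

Put $\rho=1/(256m_1)$. We say that $h_1,\dots,h_N$ \emph{reduce} $x$ on a window $W$ if
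\[
\|P_W(h_1+\dots+h_t)\|\le\tfrac14\quad(t\le N),\qquad\|P_W(x-h_1-\dots-h_N)\|\le\rho .
\]

\begin{lemma}\label{L:james}
Given $N$ and $l$, the following holds for all large $p$. For every $p$-profile $\sigma$ and $F\in\F$ there are a finite set $\W\notin\Sch_l$ of successive windows beyond $F$, and a vector $x$ supported in a window beyond $F$, such that $\|x\|\le4\rho$, $\|x\|_\infty\le2^{1-p}\rho$, and no $N$ elements of $H_\sigma$ reduce $x$ on any $W\in\W$.
\end{lemma}

\begin{proof}
Put $T=\lceil2Am_p/\rho\rceil$. Take $p$ so large that $NT\le\kappa(p)$ and $k_p-1>T(\kappa(p+2)+l+5)$. Suppose the assertion fails for $\sigma$ and $F$.

The windows $W$ and vectors $P_Wf_n/2A$ of Lemma~\ref{L:chain} form a supply. By Lemmas~\ref{L:supply}(a) and~\ref{L:S}(b), we can select successive windows of this supply, beyond $F$ and of level at least $\kappa(p+2)$, which form a set in $\Sch_{k_p-1}\setminus\Sch_{k_p-2}$ and for which the sum $v$ of the vectors $P_Wf_n$ has norm at most $2Am_p$. So $\|v/T\|\le\rho$. Enlarge each selected window after the first so that it starts at the end of its predecessor, and call the resulting windows \emph{cells}. A \emph{block} is a union of consecutive cells; it is itself a window. Its \emph{order} is the least $k$ such that its set of cells is in $\Sch_k$.

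We construct blocks $A_0\supset\dots\supset A_T$, losing at most $\kappa(p+2)+l+4$ in order at each step, and $h_1,\dots,h_{NT}\in H_\sigma$ such that
\[
x_t=P_{A_t}\big(tv/T-h_1-\dots-h_{Nt}\big)\quad\text{has norm at most }\rho .
\]
Let $A_0$ be the union of all cells. Given $A_t$, put $x'=x_t+v/T$. By \eqref{E:thin} and Lemma~\ref{L:thin}(c), the cells on which $|x'|$ somewhere exceeds $2^{1-p}\rho$ form a set in $\Sch_{\kappa(p+2)}$. Removing them divides $A_t$ into blocks. If all of these have order at most $k$, then $A_t$ has order at most $\kappa(p+2)+k+2$ by Lemma~\ref{L:S}(a). So one of them, $A'$, loses at most $\kappa(p+2)+2$ in order. The vector $x=P_{A'}x'$ satisfies both norm bounds in the lemma.

Write the order of $A'$ as $k+l+3$. Cut $A'$ from the left into shortest blocks of order greater than $k$, and a remainder of order at most $k$. All of these have order at most $k+1$. Let $\W$ consist of the blocks other than the remainder. If $\W\in\Sch_l$, then Lemma~\ref{L:S}(a), applied to all parts after the first, shows that $A'$ has order at most $k+l+2$. So $\W\notin\Sch_l$. By our supposition, some $h_{Nt+1},\dots,h_{Nt+N}\in H_\sigma$ reduce $x$ on a member of $\W$. Take that member as $A_{t+1}$.

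Finally take a selected window $W\subset A_T$, with its vector $f_n$. For $Nt<u\le Nt+N$ we have
\[
\big\|P_W\big((t+1)f_n/T-h_1-\dots-h_u\big)\big\|\le2(4\rho+\tfrac14)\le1 .
\]
This contradicts Lemma~\ref{L:chain}.
\end{proof}

Call $h_1,\dots,h_N\in H$ \emph{coherent} if they have norm at most $1$ and $\bigcup_t\{|h_t|>2^{-r}\}$ is $\kappa(r+3)$-thin for every $r\ge0$.

\begin{prop}\label{P:tests}
For each $N$ there are successive windows $O_1,O_2,\dots$, vectors $y_l\in B$ supported in $O_l$, and finite sets $\W_l$ of successive windows inside $O_l$ of level above $l$, such that:
\begin{enumerate}
\item[(a)] if $h_1,\dots,h_N$ are coherent, then the set of $W\in\W_l$ on which they fail to reduce $y_l/32$ is not in $\Sch_l$;
\item[(b)] $m_j^{-1}\sum_{l\in L}y_l\in D_j$ whenever $\{O_l:l\in L\}\in\Sch_{k_j-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $F\in\F$ and take $p$ as in Lemma~\ref{L:james} for $l=\ell(F)$. For each $p$-profile $\sigma$, the vectors $x/8\rho$ of that lemma form a supply; we take its windows to contain the sets $\W$. Lemma~\ref{L:supply}(b) selects successive pairs $(x^\sigma,\W^\sigma)$ beyond $F$, one for each $\sigma$, with $y=32\sum x^\sigma\in B$. Any coherent $h_1,\dots,h_N$ lie in a single $H_\sigma$, so they fail to reduce $y/32$ on every member of $\W^\sigma\notin\Sch_{\ell(F)}$. As $F$ varies, these vectors $y$ form a supply. Apply Lemma~\ref{L:supply}(a) to it.
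\end{proof}

\section{Vectors of Prescribed Type}\label{S:types}

\noindent
Put $\eps=\rho/1000$. This section is devoted to the following result. It is essential that $\eps$ does not depend on $j$.

\begin{prop}\label{P:vis}
For every $j\ge1$ there are $y\in D_j$ and $F\in\F$ such that $\|P_F(y/32-h)\|\ge\eps$ for all $h\in H$ with $\|h\|\le\frac12$.
\end{prop}

Suppose that this fails for some $j$. Put $N=m_j$ and take $O_l$, $y_l$ and $\W_l$ from Proposition~\ref{P:tests}. We shall find elements of $H$ which equal $y_l/32N$ on most of $\W_l$, up to a small error and a combination of segments. By making $N$ such combinations almost disjoint, we shall reduce $y_l/32$.

Let $F_l$ be the end of $O_l$. Choose $a_l\le\ell(F_l)$ tending to infinity so slowly that $k_{a_l}\le l/2$ and $m_{a_l}\le\sqrt l$ for large $l$. Put $R_l=\{i:a_l<i\le\ell(F_l)\}$. The combination $\m|l$ is obtained from $\m$ by keeping only the pieces with types in $R_l$ and intersecting the carriers with $F_l$.

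\begin{lemma}\label{L:rem}
For each $Q$ the following holds for all large $l$. Let $\m$ have mass at most $Q$, load at most $2$, types at least $j$, and carriers which meet $F_l$ in intervals of $F_l$. Let $e\in(5/N)\conv\Delta_Q$. Then
\[
\|P_W(z(\m)+e-z(\m|l))\|\le300/N
\]
for all $W\in\W_l$ outside a set in $\Sch_{l-1}$.
\end{lemma}

\begin{proof}
We may assume that the carriers lie in $F_l$. Types above $\ell(F_l)$ contribute at most $1/N$ in $\|\cdot\|_1$ when $l$ is large. Let $z'$ be the contribution of the types $i\le a_l$; then $\|z'\|\le Q$. On each interval $I$ of Lemma~\ref{L:load}, the part of type $i$ agrees with a vector of $3\conv D_i$. Apply Lemma~\ref{L:step} to these vectors, of which there are at most $(2Q+1)a_l\le l$. As $24\sum_{i\ge j}m_i^{-1}<25/N$, we get $P_Wz'\in(25/N)\Delta_{2Q+1}$ outside a set in $\Sch_{k_{a_l}+3}$.

By \eqref{E:thin} and Lemma~\ref{L:thin}(c), also $\|P_Wz'\|_\infty\le2^{-2Q-1}/N$ outside a set in $\Sch_k$, where $k$ depends only on $Q$ and $N$. So (B3) gives $\|P_Wz'\|\le200/N$ on the remaining windows. Similarly, for $e'\in\Delta_Q$ we have $P_We'\in2\Delta_Q$, and hence $\|P_We'\|\le16$ outside a set in $\Sch_k$. Always $\|P_We'\|\le2Q$, so averaging gives $\|P_We\|\le85/N$ outside a set in $\Sch_{k+1}$. For large $l$, the union of the exceptional sets is in $\Sch_{l-1}$.
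\end{proof}

We next describe how much of a segment is determined by its types. Write $i\prec i^*$ if $i$ precedes $i^*$ among the types of some special sequence. This makes the positive integers a forest. In a special sequence having $i^*$ as a type other than the first, let $G(i^*)$ be the last set of the history coded by $i^*$. For $i\prec i^*$, let $\Xi_{i^*,i}(\alpha)$ be the value of the term of type $i$ at the point of $G(i^*)$ which has the same position as $\alpha$ at level $\ell(G(i^*))$. The function $\Xi_{i^*,i}$ and this level depend only on $i^*$ and $i$, and the term of type $i$ equals $\Xi_{i^*,i}1_{G(i^*)}$.

If $i\prec i^*\prec i^{**}$, then (F2) shows that $\Xi_{i^{**},i}(\alpha)$ is either $0$ or $\Xi_{i^*,i}(\alpha)$. So as $i^*$ runs along an infinite branch $\pi$ of the forest, $\Xi_{i^*,i}(\alpha)$ is eventually constant for each $i\in\pi$ and each $\alpha$. Denote its final value by $\xi^\pi_i(\alpha)$.

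A \emph{system} consists of an infinite set $M$ of indices, sets $T_l\subset R_l$ for $l\in M$ whose antichains have size bounded independently of $l$, and finitely many \emph{zone sequences} $(J_l)_{l\in M}$. In a zone sequence, $J_l\subset F_l$ and $J_l<J_{l'}$ for $l<l'$; empty sets are allowed.

We normalize a system by shrinking $M$. Let $\widehat T_l$ be the downward closure of $T_l$ in the forest, and arrange that $\widehat T_l$ converges pointwise to a set $\widehat T$. Antichains in $\widehat T$ have bounded size, so $\widehat T$ has finitely many maximal chains. Let $\Pi$ be the set of the infinite ones. Choose $a_l^*\ge\ell(F_l)$ such that, for $\pi\in\Pi$ and $i^*\in\pi$ above $a^*_l$,
\[
\ell(G(i^*))\ge\ell(F_l),\qquad\Xi_{i^*,i}=\xi^\pi_i\text{ on }F_l\quad(i\in\pi\cap R_l).
\]
Finally arrange that each element of $\widehat T$ above $a_{\min M}$ lies on exactly one member of $\Pi$, and that for $l<l'$ in $M$,
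\[
a_{l'}>a_l^*,\qquad\widehat T_{l'}\cap[1,\ell(F_l)]\subset\widehat T .
\]

Let $l<l'$ be in $M$. A segment with carrier $V$ is \emph{regular} for $(l,l')$ if $V\cap F_{l'}$ is an interval of $F_{l'}$ and one of the following holds:
\begin{enumerate}
\item[(R1)] it has no type in $T_l\cup T_{l'}$;
\item[(R2)] it has a type at most $a_l$ and a type $i^*>a^*_{l'}$ on some $\pi\in\Pi$, and the interval $I=V\cap G(i^*)\cap F_{l'}$ of $F_{l'}$ splits none of the sets $J_l\cup J_{l'}$.
\end{enumerate}
In case (R2) we say that it \emph{follows} $\pi$. Its types in $R_l$ are then those of $\pi$, and the corresponding pieces equal $\xi_i^\pi1_I$ on $F_l$; the same holds for $l'$. A combination is \emph{$Q$-regular} if its segments are regular, its types are at least $j$, its load is at most $2$ and its mass is at most $Q$.

Let $K$ be the number of zone sequences, and put $\ell_0=jN+2K+3$. A \emph{sequence of units} is given by $l_1<l_1'<l_2<l_2'<\cdots$ in $M$ such that the levels $\ell_u=\ell(F_{l'_u})$ satisfy $\ell_u\ge\ell_{u-1}^2$. The $u$th \emph{unit} is the window from the start of $O_{l_u}$ to the end of $O_{l_u'}$, and regularity at this unit refers to $(l_u,l_u')$. An interval splits at most two members of an increasing sequence of sets. So it splits some $J_{l_u}\cup J_{l_u'}$ at no more than $2K$ units.

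\begin{lemma}\label{L:rare}
The units which meet the carrier of a given segment, and at which it is not regular, form a set in $\Sch_2$.
\end{lemma}

\begin{proof}
Let the carrier be $V=G\cap I$. At most $|G|$ units of level above $\ell(G)$ meet $V$, and they form a set in $\Sch_1$. At the units of level at most $\ell(G)$, the set $V\cap F_{l'_u}$ is an interval of $F_{l_u'}$ by (F1). Consider those of them at which (R1) fails, and discard the first and the last two. Suppose that some remain.

At the last two units the segment has types $i_1\prec i_2$ belonging to sets $T_l$. By the normalization, $i_1\in\widehat T$. Let $i^*$ be the last type of the segment in $\widehat T$. It lies on some $\pi\in\Pi$, and it exceeds $a^*_{l_u'}$ for every remaining unit $u$. The first discarded unit provides a type at most $a_{l_u}$. On the end of the last remaining unit, and hence on all earlier ones, $V\cap G(i^*)$ agrees with one interval of $\omega_1$. So (R2) fails at no more than $2K$ of the remaining units. The at most $2K+3$ exceptions form a set in $\Sch_1$.
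\end{proof}

\begin{lemma}\label{L:dec}
Put $k=k_{j-1}+3$. Let $x\in B$ and $d\ge0$. For all units $u$ outside a set in $\Sch_{dk}$, we can write $x=z(\m)+e$ on $u$, where $\m$ is $Q$-regular at $u$,
\[
e\in(2^{-d}+4/N)\conv\Delta_Q,\qquad Q=\ell_{u-1}^{\,d+1}.
\]
\end{lemma}

\begin{proof}
For $d=0$ take $e=x$. Assume the assertion for $d$, and put $\eta=2^{-d}+4/N$. Every element of $B$ is a convex combination of vectors of three kinds: vectors $\pm e_\alpha$, vectors given by (B3), and vectors
\begin{equation}\label{E:gen}
\sum_{i<j}x_i+z(\m'),
\end{equation}
where $x_i\in D_i$ and $\m'$ satisfies (B2) with all types at least $j$. All of these lie in $jB$. We decompose each of them, with $Q=\ell_{u-1}^{\,d+2}$ and error coefficient $\eta/2+1/N$, outside a set in $\Sch_{(d+1)k-1}$. This suffices. Indeed, by averaging, outside a set in $\Sch_{(d+1)k}$ the vectors that are not decomposed have total coefficient at most $1/jN$. Adding them to $e$ gives the coefficient $\eta/2+2/N$, as required.

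Case 1. The vector is $\pm e_\alpha$. It vanishes on all units but at most one.

Case 2. The vector is $\frac18\sum_{r\le n}P_{I_r}z_r$ and is bounded by $2^{-n}$. On a unit with $\ell_u\le n$ its $\|\cdot\|_1$-norm is at most $n2^{-n}\le1/N$, so it can serve as $e$. Discard the first unit with $\ell_u>n$. For later units $n<\ell_{u-1}$. Among these, discard the exceptional units of the $z_r$, and the units at which some $I_r$ splits a set $J_{l_u}\cup J_{l_u'}$. As $n(2K+1)\le\ell_u$, all discarded units form a set in $\Sch_{dk+2}$. On any other later unit, restrict the decomposition of $z_r$ to $I_r$ and sum over $r$. Regularity is preserved. Since the $I_r$ are disjoint, the load is at most $2/8$ and the error lies in $(\eta/8)\conv\Delta_{n\ell_{u-1}^{d+1}}$. The mass is at most $n\ell_{u-1}^{d+1}$.

Case 3. The vector is \eqref{E:gen}. Apply Lemma~\ref{L:step} to $x_i$ and the units, and apply the inductive hypothesis to each $w_r$ on the units with level in $(n_{r-1},n_r]$. By Lemma~\ref{L:S}(a), the exceptional units for $x_i$ are covered by three sets in $\Sch_{dk+k_i+1}$. Since $\sum3/m_i<\frac12$, outside these sets $\sum x_i$ has a decomposition with load at most $1$, mass at most $\frac12\ell_{u-1}^{\,d+1}$ and error coefficient $\eta/2$.

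Let $n$ be the least type of $\m'$. Then $z(\m')$ is bounded by $2^{-n}$, so on units with $\ell_u\le n$ it goes into $e$ as in Case~2. Discard the first unit with $\ell_u>n$. For later units $nN\le\ell_u$. By Lemma~\ref{L:rare} and averaging, outside a set in $\Sch_3$ the irregular segments of $\m'$ whose carriers meet the unit have mass at most $1/N$. Put these into $e$, omit the segments whose carriers miss the unit, and add the rest to $\m$. This increases the load by at most $1$ and the mass by at most $n$. There are at most $3j+2$ exceptional sets, so their union is in $\Sch_{dk+k_{j-1}+2}$.
\end{proof}

Call a pair $l<l'$ in $M$ \emph{$Q$-good} if there are $h\in H$ with $\|h\|\le\frac12$, a combination $\m$ which is $Q$-regular for $(l,l')$, and $e\in(5/N)\conv\Delta_Q$ such that
\begin{equation}\label{E:good}
h=y_{l'}/32N+\eps\,(z(\m)+e)\quad\text{on }O_l\cup O_{l'} .
\end{equation}

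\begin{lemma}\label{L:good}
In every normalized system there is $Q$ such that all pairs in $M$ with sufficiently large first term are $Q$-good.
\end{lemma}

\begin{proof}
Put $d=10j$, so that $2^{-d}=1/N$ and $dk+1\le k_j-1$. If the lemma fails, we can choose a sequence of units such that no $(l_u,l_u')$ is $\ell_{u-1}^{\,d+1}$-good. Take an initial set $L$ of units in $\Sch_{dk+1}\setminus\Sch_{dk}$. By Proposition~\ref{P:tests}(b), $y=N^{-1}\sum_{u\in L}y_{l'_u}\in D_j$. Let $F$ be the end of the last unit in $L$. As Proposition~\ref{P:vis} fails, there is $h\in H$ with $\|h\|\le\frac12$ and $P_F(h-y/32)/\eps\in B$. Lemma~\ref{L:dec} decomposes this vector on some $u\in L$. So $(l_u,l_u')$ is $\ell_{u-1}^{\,d+1}$-good, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:vis}]
Put $N'=N2^{(N+1)c_N}$ and $\delta=1/4N'$. We start from the system with all $T_l$ empty and no zones, and perform the following step $N'$ times.

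Normalize the current system. By Lemma~\ref{L:good} we may assume that all pairs in $M$ are $Q$-good, with witnesses $h_{l,l'}$, $\m_{l,l'}$ and $e_{l,l'}$. Assign each segment of $\m_{l,l'}$ to (R1) or to one branch which it follows. For $\pi\in\Pi$ put
\[
c^\pi_{l,l'}=\sum\lambda_q1_{I_q},
\]
summing over the segments assigned to $\pi$, where $I_q$ is the convex hull in $\omega_1$ of the interval in (R2). These segments have a common type, so $|c^\pi_{l,l'}|\le2$ on $F_{l'}$. The function $c^\pi_{l,l'}$ is constant on each set $J_l\cup J_{l'}$, and its jumps total at most $2Q$. So with $P=\lceil2Q/\delta\rceil$ there are ordinals
\[
0=\gamma^0_{l,l'}\le\dots\le\gamma^P_{l,l'}<\gamma^{P+1}_{l,l'}=\omega_1,
\]
depending on $\pi$, such that on $[\gamma^r_{l,l'},\gamma^{r+1}_{l,l'})$ the function stays within $\delta$ of its value at $\gamma^r_{l,l'}$.

Shrink $M$ by Ramsey's theorem. We arrange that the value at $\gamma^r_{l,l'}$ and the value on $J_l\cup J_{l'}$ (taken as $0$ if this set is empty) each vary by at most $\delta$ over all pairs. We also arrange that $\gamma^r_{l,l'}\le\gamma^r_{l',l''}$ for all $l<l'<l''$; the opposite alternative would give an infinite decreasing sequence of ordinals.

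Let $l\in M$ have neighbours $l^-<l<l^+$ in $M$. Put $h_l=h_{l^-,l}-h_{l,l^+}\in H$, so $\|h_l\|\le1$. By \eqref{E:good} and Lemma~\ref{L:rem}, for large $l$,
\begin{equation}\label{E:h}
\|P_W(h_l-y_l/32N-\eps z_l)\|\le600\eps/N
\end{equation}
for all $W\in\W_l$ outside two sets in $\Sch_{l-1}$. Here $z_l=z(\m_{l^-,l}|l)-z(\m_{l,l^+}|l)$, and we can write
\[
z_l=z(\mathbf n_l)+\sum_{\pi\in\Pi}\varphi^\pi_l\sum_{i\in\pi\cap R_l}\xi^\pi_i,\qquad\varphi^\pi_l=1_{F_l}\,(c^\pi_{l^-,l}-c^\pi_{l,l^+}).
\]
The combination $\mathbf n_l$ comes from the segments assigned to (R1). It has load at most $4$, mass at most $2Q$, and no type in $T_l$. The function $|\varphi^\pi_l|$ is at most $4$ everywhere, at most $\delta$ on the existing zones $J_l$, and at most $3\delta$ off the sets
\[
F_l\cap[\gamma^r_{l^-,l},\gamma^r_{l,l^+})\qquad(r\le P).
\]
Delete $\min M$ and add these sets to the system, as new zone sequences indexed by $\pi$ and $r$. Add to $T_l$ all types at which $\mathbf n_l$ has weight above $\delta$. The types of a segment form a chain, so an antichain of new types has at most $2Q/\delta$ elements. We have again a system, and the step is complete.

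Now take a large $l$ in the final set $M$, and write $h_t$ and $z_t$ for the vectors $h_l$ and $z_l$ obtained at step $t$.

\medskip\noindent\textbf{Claim.} \textit{For every set $L$ of steps, $\|\sum_{t\in L}z_t\|\le88$.}\medskip

A type which has weight above $\delta$ in $\mathbf n_l$ at one step is absent from $\mathbf n_l$ at all later steps. So the sum of the combinations $\mathbf n_l$ has load at most $4+N'\delta\le5$. Fix a branch $\pi$ used at some step, and let $\varphi$ be the sum of the functions $\varphi^\pi_l$ over the steps in $L$ which use it. At a given point, a summand can exceed $3\delta$ in modulus only at the first step whose new zones contain that point. Hence $|\varphi|\le5$.

Using the components of its level sets, write $\varphi=\sum\lambda_I1_I$ over intervals $I$ of $F_l$, with $\sum|\lambda_I|1_I=|\varphi|$ and with $\sum|\lambda_I|$ at most the total size of the jumps of $\varphi$. Among the segments assigned to $\pi$ that contribute to $\varphi$, take one for which the initial segment $G(i^*)\cap F_l$ of $F_l$ is longest. This set contains every $I$. Therefore $1_I\sum_{i\in\pi\cap R_l}\xi_i^\pi$ is the value of a segment with carrier $I$, taken from the same special sequence.

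For large $l$, distinct branches have no common type in $R_l$. Thus $\sum_{t\in L}z_t$ is the value of a combination with load at most $10$, types above $a_l$, carriers which are intervals of $F_l$, and mass bounded independently of $l$. Lemma~\ref{L:load} proves the Claim.

\medskip
By the choice of $N'$, some $N$ of the $h_t$ have the same set $\pos_N\{|h_t|>2^{-r}\}$ for each $r\le N$. Relabel them $h_1,\dots,h_N$. They are coherent, by Lemma~\ref{L:thin}(b) for $r\le N$ and (a) for $r>N$. Their $2N$ exceptional sets in \eqref{E:h} have union in $\Sch_l$. For any other $W\in\W_l$ and $n\le N$,
\[
\Big\|P_W\Big(h_1+\dots+h_n-\frac nN\cdot\frac{y_l}{32}\Big)\Big\|\le600\eps+176\eps\le\rho .
\]
Since $\|P_Wy_l/32\|\le1/16$, the elements $h_1,\dots,h_N$ reduce $y_l/32$ on every such $W$. This contradicts Proposition~\ref{P:tests}(a).
\end{proof}

\section{The Separable Quotient Groups}

\begin{thm}\label{T:lc}
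Every separable quotient group of $X$ is locally compact.
\end{thm}

\begin{proof}
Suppose that $X/H$ is separable and not locally compact, and rescale $H$ as in Section~\ref{S:sub}. By Proposition~\ref{P:vis} and Lemma~\ref{L:B}, for every $j$ there are a rational $y^j\in D_j$ and $F^j\in\F$ such that
\begin{equation}\label{E:far}
\|P_{F^j}(y^j/32-h)\|\ge\eps/2\quad\text{for all }h\in H\text{ with }\|h\|\le\tfrac12 .
\end{equation}
Take $\delta\in C$ containing all the $F^j$ and the supports of all the $y^j$. Fix an odd $i_1$ with $8i_1/m_{i_1}<\eps$.

The chosen sequences in $N_\delta$ with first type $i_1$ and index $\alpha\ge\delta$ form a non-meagre set. The group $X/H$ is a countable union of sets of diameter less than $\eps/4$. So a non-meagre set of these sequences has indices satisfying
\[
\dist\big((\bar b_\alpha-\bar b_\beta)/32,H\big)<\eps/4
\]
in pairs. This set is dense among the extensions of some non-empty finite special sequence. Let $j$ be the code of that sequence. Take $G\in\F$, with $G\subset\delta$, which properly contains its last set and contains $F^j\cup\supp y^j$. By density, the set has members whose next terms are $(y^j,G,j)$ and $(0,G,j)$. Let their indices be $\alpha$ and $\beta$.

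All later types of these two sequences exceed both $|G|$ and $i_1$. So the later terms of each contribute at most $2i_1/m_{i_1}$ in $\|\cdot\|_1$ on $F^j$. The earlier terms cancel, and $\alpha,\beta\notin F^j$. By Proposition~\ref{P:X}(b),
\[
\|P_{F^j}(\bar b_\alpha-\bar b_\beta-y^j)\|\le8i_1/m_{i_1}<\eps .
\]
Choose $h\in H$ within $\eps/4$ of $(\bar b_\alpha-\bar b_\beta)/32$. As $\|\bar b_\alpha\|,\|\bar b_\beta\|\le4$, we have $\|h\|\le\frac12$. But $\|P_{F^j}(y^j/32-h)\|<\eps/4+\eps/32$, contrary to \eqref{E:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:X}, $X$ has density $\aleph_1$. A separable quotient group of $X$ is metrizable and arcwise connected, and it is locally compact by Theorem~\ref{T:lc}. So it has the form $\R^n\times K$, where $K$ is a compact metrizable arcwise connected abelian group. Such a group $K$ is a torus $\T^m$ with $m\le\omega$ \cite[Theorem~8.46]{HM}. Conversely, $X$ is isomorphic to $\R^n\times Y$ with $Y$ an infinite-dimensional Banach space, and $Y$ has every such torus as a quotient group by Theorem~\ref{T:GM}.
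\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ind}]
The space $\R^\omega$ is separable and not locally compact. So under the continuum hypothesis Theorem~\ref{T:main} gives a negative answer, already at density $\aleph_1$. A positive answer to Problem~\ref{P:lin} for a space gives a positive answer to Problem~\ref{P:grp} for that space. The former holds for all spaces if $\mathfrak c$ is real-valued measurable, which is consistent relative to a measurable cardinal (see \cite{OA}). By \cite{SSR} it holds at density $\aleph_1$ if $\mathfrak b>\aleph_1$, which is consistent relative to ZFC.
\end{proof}

\section{Conclusion}

\noindent
The table records whether every infinite-dimensional Banach space has a quotient of the stated kind. The three negative entries follow from Theorem~\ref{T:main}; the first was previously known under the continuum hypothesis \cite{OA}. The positive entries come from \cite{OA} and \cite{GM}.

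\medskip
\begin{center}
\begin{tabular}{|p{6cm}|c|c|}
\hline
{\bf Quotient} & $\nonM=\aleph_1$ & $\mathfrak c$ real-valued measurable\\
\hline
infinite-dimensional separable Banach space & No & Yes\\
\hline
group homeomorphic to $\R^\omega$ & No & Yes\\
\hline
separable group, not locally compact & No & Yes\\
\hline
$\R^n\times\T^m$, for all $n<\omega$, $m\le\omega$ & Yes & Yes\\
\hline
\end{tabular}
\end{center}
\medskip

We have not decided whether the linear problem and the group problem have the same answer for each individual space.

\begin{problem}
Can a Banach space with no infinite-dimensional separable quotient Banach space have a quotient group homeomorphic to $\R^\omega$?
\end{problem}

\end{document}
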